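\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\bK}{\mathbf K}
\newcommand{\BR}{\operatorname{BR}}
\newcommand{\BRv}{\operatorname{BR}_{\mathrm{vol}}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Bounded Ratios of Mixed Volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

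\begin{document}

\begin{abstract}
We describe the mixed volumes of $n$ convex bodies in $\R^d$ up to a constant factor. Their bounded ratios form a rational polyhedral cone, dual to the $M$-convex functions that are realizable over real Laurent series. We prove that this cone equals the cone of bounded ratios of Lorentzian polynomials if and only if $n\leq3$, $d=2$, or $d=3$ and $n\leq6$. For $d\geq4$, we give an explicit inequality of Ingleton type for four bodies that fails for Lorentzian polynomials with every constant. For $d=3$, we show that bounded ratios detect whether a matroid of rank three is realizable over $\R$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements of the main theorems}

For a tuple $\bK=(K_1,\ldots,K_n)$ of convex bodies in $\R^d$, the \emph{mixed volumes} $V_\alpha(\bK)=V(K_1[\alpha_1],\ldots,K_n[\alpha_n])$ are defined by the expansion
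\[
 \frac1{d!}\Vol(x_1K_1+\cdots+x_nK_n)=\sum_{|\alpha|=d}\frac{V_\alpha(\bK)}{\alpha!}\,\mathbf x^\alpha .
\]
Here $K[m]$ stands for $m$ copies of $K$. The \emph{Alexandrov--Fenchel} inequality implies that this \emph{volume polynomial} is Lorentzian \cite[Theorem~4.1]{BH}. The problem of finding all inequalities among the numbers $V_\alpha(\bK)$ goes back to Heine and Shephard \cite{Shephard}; see \cite{AS,HS} for recent work. We study the multiplicative inequalities, with unspecified constants.

A Laurent monomial in the coefficients of a polynomial is a \emph{bounded ratio} on a class of polynomials if it is bounded above on that class. Huang, Huh, Soskin, and Wang \cite[Theorem~B]{HHSW} showed that the bounded ratios of Lorentzian quadratics are dual to the cut cone. In every degree, the bounded ratios of Lorentzian polynomials are dual to the $M$-convex functions, by Baldi and Kummer \cite[Corollary~1.2]{BK} and by Bathija, Rohatgi, and Soskin \cite[Theorem~A]{BRS}. Chen, Gan, Liu, Wang, and Wu \cite{CGLWW1,CGLWW2} determined when they are generated by the bounded ratios of quadratic derivatives.

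Each of these ratios gives an inequality for mixed volumes. Some inequalities for mixed volumes are known to fail for Lorentzian polynomials, such as the reverse Khovanskii--Teissier inequality \cite{LX}, \cite[Example~14]{Huh} and the correlation inequalities of Huh, Micha{\l}ek, Wang, and Xiao \cite{HMWX}. However, these do hold for Lorentzian polynomials with larger constants. We ask whether mixed volumes have any bounded ratios that Lorentzian polynomials do not have. By \cite[Theorem~C]{BRS}, which concerns coordinate boxes, they have none when $d=2$, when $n=2$, or when $n=3$ and $d\leq5$.

Fix $n\geq1$ and $d\geq2$, and let $\Delta_n^d=\{\alpha\in\N^n:|\alpha|=d\}$. We write $\cL(n,d)$ for the set of Lorentzian polynomials $\sum_{\alpha\in\Delta_n^d}c_\alpha\mathbf x^\alpha/\alpha!$ with all $c_\alpha>0$. Let $\BR(n,d)$ be the cone of real vectors $w$ for which $\prod_\alpha c_\alpha^{w_\alpha}$ is bounded above on $\cL(n,d)$. Let $\BRv(n,d)$ be the cone of those for which $\prod_\alpha V_\alpha(\bK)^{w_\alpha}$ is bounded above over all convex bodies with nonempty interior. Then $\BR(n,d)\subseteq\BRv(n,d)$. Our first theorem answers the question for all pairs $(n,d)$.

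\begin{maintheorem}\label{thm:classification}
For $n\geq1$ and $d\geq2$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\BRv(n,d)=\BR(n,d)$.
\item There is $\kappa>0$ such that, for every Lorentzian polynomial of degree $d$ in $n$ variables, some convex bodies in $\R^d$ satisfy $\kappa^{-1}c_\alpha\leq V_\alpha(\bK)\leq\kappa c_\alpha$ for all $\alpha$.
\item $n\leq3$, or $d=2$, or $d=3$ and $n\leq6$.
\end{enumerate}
\end{maintheorem}

In particular, the conjecture of Gurvits \cite{Gurvits} that ternary Lorentzian polynomials are volume polynomials, which is false \cite[Example~14]{Huh}, holds up to a factor depending only on the degree.

The second theorem describes $\BRv(n,d)$ for every pair $(n,d)$. Let $\F$ be the field of real Laurent series in $t$ that converge for small $t\neq0$, and let $\val$ be the order of vanishing at $t=0$. For a tuple $X=(X_1,\ldots,X_n)$ of $d\times d$ matrices, an \emph{$\alpha$-minor} is a determinant formed from $\alpha_i$ distinct columns of $X_i$ for each $i$. For $X\in\GL_d(\F)^n$, we set
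\[
 \nu_X(\alpha)=\min\{\val m: m\text{ is an $\alpha$-minor of }X\},
\]
and we call the functions $\nu_X$ on $\Delta_n^d$ \emph{realizable}. Let $\cR(n,d)$ be the closure of the set of positive multiples of realizable functions.

\begin{maintheorem}\label{thm:structure}
The set $\cR(n,d)$ is a finite union of rational polyhedral cones. It is at finite Hausdorff distance from the set of vectors $(-\log V_\alpha(\bK))_\alpha$, where $\bK$ ranges over the $n$-tuples of convex bodies in $\R^d$ with nonempty interior. Consequently, $\BRv(n,d)$ is the rational polyhedral cone
\[
 \BRv(n,d)=\{w:\langle w,\nu\rangle\geq0\text{ for every realizable }\nu\}.
\]
\end{maintheorem}

For $d\geq4$, the strict inclusion in Theorem~\ref{thm:classification} comes from the following inequality.

\begin{maintheorem}\label{thm:ingleton}
Suppose that $d\geq4$, and put $\kappa_d=d(d-1)(d-2)(d+1)^d$. All convex bodies $A,B,C,D\subset\R^d$ satisfy
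\begin{align*}
 &V(A[d])\,V(B[d])\,V(C[d-2],D[2])\,V(A,B,C[d-2])\,V(A,B[d-3],D[2])\\
 &\qquad\leq\kappa_d\,V(A[2],B[d-2])\,V(A[2],C[d-2])\,V(B[2],C[d-2])\\
 &\qquad\qquad\qquad\cdot V(A[d-2],D[2])\,V(B[d-2],D[2]).
\end{align*}
The corresponding ratio is unbounded on $\cL(4,d)$.
\end{maintheorem}

For $d=3$, it comes from the Fano plane, as a special case of a general construction. In Section~\ref{sec:matroids}, we attach an explicit ratio $R_{M,N}$ to a matroid $M$ of rank three and an integer $N$. We call $M$ \emph{admissible} if it satisfies two mild conditions given there.

\begin{maintheorem}\label{thm:matroids}
There is an absolute constant $c$ with the following property. Suppose that $M$ is an admissible matroid on $n$ elements and that $N\geq2^{cn}$. Then $R_{M,N}$ is unbounded on $\cL(n,3)$, and it is bounded on mixed volumes in $\R^3$ if and only if $M$ is not realizable over $\R$. Consequently, deciding whether a ratio of mixed volumes in $\R^3$ is unbounded is hard for the existential theory of the reals.
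\end{maintheorem}

The proof of Theorem~\ref{thm:structure} starts from the comparison of mixed volumes with mixed discriminants used by Barvinok \cite{Barvinok}. Its last assertion could also be deduced from this comparison and \cite[Theorem~1.1]{BK}; we use resolution of singularities to obtain the Hausdorff bound as well. For the positive cases of Theorem~\ref{thm:classification}, we show that all $M$-convex functions lie in $\cR(n,d)$. For $n=3$, this follows from theorems of Speyer \cite{Speyer} and of Helton and Vinnikov \cite{HV}. The proof of Theorem~\ref{thm:ingleton} is modeled on that of Ingleton's inequality for subspaces \cite{Ingleton}, which Br\"and\'en \cite{Branden} used to obstruct determinantal representations. Rank functions also appear in the work of Hall and Johnson \cite{HJ} on bounded ratios of principal minors.

Section~\ref{sec:preliminaries} collects the facts that we need, and Section~\ref{sec:structure} proves Theorem~\ref{thm:structure}. Section~\ref{sec:equality} treats the cases of equality. Section~\ref{sec:counterexamples} proves Theorems~\ref{thm:ingleton} and~\ref{thm:matroids}, and Section~\ref{sec:completion} finishes the proof of Theorem~\ref{thm:classification}.

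\section{Preliminaries}\label{sec:preliminaries}

\subsection{Lorentzian polynomials and discrete convexity}

We write $[n]=\{1,\ldots,n\}$ and $\langle w,\nu\rangle=\sum_\alpha w_\alpha\nu(\alpha)$. In degree three, we abbreviate $\nu(e_i+e_j+e_k)$ to $\nu(ijk)$ and $c_{e_i+e_j+e_k}$ to $c_{ijk}$. We work with $M$-convex functions, which are the negatives of the $M$-concave functions of \cite{CGLWW2}. By \cite[Theorem~6.4]{Murota}, they can be defined by a local condition.

\begin{definition}
A function $\nu:\Delta_n^d\to\R$ is \emph{$M$-convex} if, for all $\beta\in\Delta_n^{d-2}$ and all $i,j,k,l\in[n]$, not necessarily distinct, the numbers $\nu_{ij}=\nu(\beta+e_i+e_j)$ satisfy
\begin{equation}\label{eq:three-term}
 \nu_{ij}+\nu_{kl}\geq\min\{\nu_{ik}+\nu_{jl},\ \nu_{il}+\nu_{jk}\}.
\end{equation}
The set of these functions is denoted by $\cM(n,d)$.
\end{definition}

Equivalently, the minimum of the three sums in \eqref{eq:three-term} is always attained at least twice. The case $k=l$ is the \emph{triangular inequality}
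\begin{equation}\label{eq:triangular}
 \nu_{ij}+\nu_{kk}\geq\nu_{ik}+\nu_{jk}.
\end{equation}
Choosing one of the two terms on the right in each instance of \eqref{eq:three-term} gives a system of homogeneous linear inequalities. Thus $\cM(n,d)$ is a finite union of rational polyhedral cones.

The next proposition compares $\cM(n,d)$ with $\cL(n,d)$. For $d=2$, its second part is in \cite{HHSW}.

\begin{proposition}\label{prop:lorentzian}
\begin{enumerate}[(i)]
\item If $\nu\in\cM(n,d)$ and $0<t\leq1$, then $\sum_\alpha t^{\nu(\alpha)}\mathbf x^\alpha/\alpha!$ belongs to $\cL(n,d)$. Hence $w\notin\BR(n,d)$ whenever $\langle w,\nu\rangle<0$.
\item The distance from $(-\log c_\alpha)_\alpha$ to $\cM(n,d)$ is bounded on $\cL(n,d)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first part is \cite[Theorem~3.14]{BH}. For the second, the matrix $p_{ij}=c_{\beta+e_i+e_j}$ has at most one positive eigenvalue, so
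\[
 p_{ij}p_{kl}\leq4\max\{p_{ik}p_{jl},\ p_{il}p_{jk}\}
\]
for all $i,j,k,l$ \cite[Lemma~5.15]{BHKL}, \cite[Lemma~3.2]{CGLWW2}. Therefore $(-\log c_\alpha)_\alpha$ satisfies one of the finitely many linear systems above with error at most $\log4$. By Hoffman's theorem \cite{Hoffman}, the distance from a point to the solution set of a consistent system of linear inequalities is at most a constant times the largest error at that point.
\end{proof}

Our test functions are the corank functions of polymatroids; compare \cite{HJJS} for matroids. For $I\subseteq[n]$, put $\alpha(I)=\sum_{i\in I}\alpha_i$.

\begin{lemma}\label{lem:corank}
Suppose that $r$ is an integer-valued, nondecreasing, submodular function on the subsets of $[n]$, with $r(\varnothing)=0$ and $r([n])=d$. Then
\[
 \nu^r(\alpha)=\max_{I\subseteq[n]}\bigl(\alpha(I)-r(I)\bigr)
\]
is $M$-convex on $\Delta_n^d$.
\end{lemma}

\begin{proof}
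By the min--max formula for polymatroids, $\nu^r(\alpha)$ is the minimum of $\sum_i\max\{\alpha_i-\beta_i,0\}$ over the integer bases $\beta$ of $r$. It is thus the infimal convolution of the indicator function of an $M$-convex set with a separable convex function on $\{x\in\mathbb Z^n:\sum_ix_i=0\}$. Both functions are $M$-convex. Convolution and restriction to $\N^n$ preserve $M$-convexity \cite[Theorem~6.13]{Murota}.
\end{proof}

To change the number of variables, we use the map from \cite[Section~5]{CGLWW2}. For $n\geq m$ and $\nu\in\cM(m,d)$, put
\begin{equation}\label{eq:aggregation}
 \widetilde\nu(\alpha)=\nu(\alpha_1,\ldots,\alpha_{m-1},\alpha_m+\cdots+\alpha_n).
\end{equation}
Since the indices in \eqref{eq:three-term} may coincide, one has $\widetilde\nu\in\cM(n,d)$. Its restriction to the face $\Delta_m^d$ is $\nu$.

\subsection{Mixed volumes}

A convex body is a nonempty compact convex set. Mixed volumes are multilinear, translation invariant, continuous, and monotone under inclusion \cite[Section~5.1]{Schneider}. All the numbers $V_\alpha(\bK)$ are positive exactly when every $K_i$ has nonempty interior. We also use the reverse Khovanskii--Teissier inequality of Lehmann and Xiao \cite{LX} and Jiang and Li \cite{JL}, in the form given by \cite[Corollary~1.6]{HMWX}.

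\begin{theorem}\label{thm:rkt}
Suppose that $1\leq j<m\leq d$, that $Z,L_1,\ldots,L_m$ are convex bodies in $\R^d$, and that $\mathbf Q$ is a tuple of $d-m$ convex bodies. Then
\[
 V(Z[m],\mathbf Q)\,V(L_1,\ldots,L_m,\mathbf Q)\leq\binom mj
 V(L_1,\ldots,L_j,Z[m-j],\mathbf Q)\,V(L_{j+1},\ldots,L_m,Z[j],\mathbf Q).
\]
\end{theorem}

\section{Mixed volumes up to a constant factor}\label{sec:structure}

For a tuple $X$ of $d\times d$ matrices, let $S_\alpha(X)$ be the sum of the squares of its $\alpha$-minors. The Cauchy--Binet formula gives
\begin{equation}\label{eq:cauchy-binet}
 \det\Bigl(\sum_ix_iX_iX_i^{T}\Bigr)=\sum_{\alpha\in\Delta_n^d}S_\alpha(X)\,\mathbf x^\alpha .
\end{equation}
If every $X_i$ is invertible, then some $\alpha$-minor is nonzero, since we can choose its columns one at a time outside the span of the previous ones. We set
\[
 \Omega=\bigl\{(-\tfrac12\log S_\alpha(X))_\alpha:X\in\GL_d(\R)^n\bigr\}.
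\]

We first replace convex bodies by matrices, following \cite{Barvinok}.

\begin{lemma}\label{lem:john}
The set of vectors $(-\log V_\alpha(\bK))_\alpha$ is at finite Hausdorff distance from $\Omega$.
\end{lemma}

\begin{proof}
For $X\in\GL_d(\R)^n$, let $\mathbf P$ be the tuple of parallelotopes $P_i=X_i[0,1]^d$. By the formula for the volume of a zonotope, $(d!/\alpha!)V_\alpha(\mathbf P)$ is the sum of the absolute values of the $\alpha$-minors of $X$. This sum lies between $S_\alpha(X)^{1/2}$ and $\binom{nd}{d}S_\alpha(X)^{1/2}$.

Now suppose that each $K_i$ has nonempty interior. By John's theorem, there is a parallelotope $P_i$ such that $K_i$ contains a translate of $P_i$ and is contained in a translate of $d^{3/2}P_i$. Monotonicity gives $V_\alpha(\mathbf P)\leq V_\alpha(\bK)\leq d^{3d/2}V_\alpha(\mathbf P)$.
\end{proof}

We next make all the functions $S_\alpha$ monomial at once.

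\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $Y$ be the product of $n$ unit spheres in $\R^{d\times d}$, and let $m=\dim Y$. Rescaling the matrices $X_i$ adds an arbitrary linear function of $\alpha$ to a point of $\Omega$. Thus $\Omega$ is obtained from its part with $X\in Y$ by adding all linear functions.

The function $\prod_\alpha S_\alpha$ is real analytic and not identically zero on the compact connected manifold $Y$. By resolution of singularities \cite[Theorem~4.4]{BM}, there are finitely many real analytic maps $\pi$ from neighborhoods of $[-1,1]^m$ to $Y$ such that the sets $\pi([-1,1]^m)$ cover $Y$ and $\prod_\alpha S_\alpha\circ\pi$ is a monomial times a nowhere vanishing function. If the charts are chosen small enough, each factor has the same form. Thus
\[
 S_\alpha(\pi(y))=u_\alpha(y)\prod_{j=1}^m|y_j|^{2b_j(\alpha)},
\]
where $2b_j(\alpha)\in\N$ and $u_\alpha$ is positive and continuous on the cube. It follows that
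\[
 -\tfrac12\log S_\alpha(\pi(y))=\sum_{j=1}^mb_j(\alpha)\log\frac1{|y_j|}+O(1)
\]
whenever $\pi(y)\in\GL_d(\R)^n$. Here we omit the indices with $y_j=0$, for which $b_j$ must vanish. Every $y$ with nonzero coordinates gives invertible matrices, because $S_{de_i}=(\det X_i)^2$. Let $\Sigma_\pi$ be the rational polyhedral cone generated by $b_1,\ldots,b_m$ and the linear functions, and let $\Sigma$ be the union of the $\Sigma_\pi$. We have shown that $\Omega$ and $\Sigma$ are at finite Hausdorff distance.

It remains to identify $\Sigma$ with $\cR(n,d)$. For $X\in\GL_d(\F)^n$, the leading terms in a sum of squares cannot cancel, so
\[
 -\tfrac12\log S_\alpha(X(t))=\nu_X(\alpha)\log(1/t)+O(1)
\]
as $t\to0^+$. Since $\Sigma$ is closed and invariant under positive scaling, this gives $\nu_X\in\Sigma$. Hence $\cR(n,d)\subseteq\Sigma$. Conversely, for positive integers $s_1,\ldots,s_m$, the tuple $X=\pi(t^{s_1},\ldots,t^{s_m})$ belongs to $\GL_d(\F)^n$ and has $\nu_X=\sum_js_jb_j$. Multiplying the $X_i$ by powers of $t$ adds any integral linear function. The positive multiples of the resulting functions are dense in $\Sigma_\pi$, so $\Sigma\subseteq\cR(n,d)$.

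Lemma~\ref{lem:john} now gives the Hausdorff bound. Therefore $w\in\BRv(n,d)$ if and only if $\langle w,\cdot\rangle$ is bounded below on $\cR(n,d)$. Since $\cR(n,d)$ is a union of cones, this means that $\langle w,\cdot\rangle$ is nonnegative there.
\end{proof}

Volume polynomials are Lorentzian, so $\cR(n,d)$ stays within a bounded distance of $\cM(n,d)$ by Proposition~\ref{prop:lorentzian}. Both sets are closed and invariant under positive scaling, and we obtain
\begin{equation}\label{eq:R-in-M}
 \cR(n,d)\subseteq\cM(n,d).
\end{equation}

\section{Equality for ternary forms, quadratics, and six-variable cubics}\label{sec:equality}

In this section, we reverse the inclusion \eqref{eq:R-in-M} for the pairs listed in Theorem~\ref{thm:classification}.

\begin{theorem}\label{thm:realization}
If $n\leq3$, or $d=2$, or $d=3$ and $n\leq6$, then $\cM(n,d)=\cR(n,d)$.
\end{theorem}

The restriction of a realizable function to a coordinate face is realizable. By \eqref{eq:aggregation}, it therefore suffices to treat the cases $n=3$, $d=2$, and $(n,d)=(6,3)$. Since $\cM(n,d)$ is a union of rational cones, we may assume that $\nu\in\cM(n,d)$ is integer-valued.

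\subsection{Ternary forms}

For $\nu\in\cM(3,d)$, the inequalities \eqref{eq:triangular} say that $-\nu$ is a \emph{hive}. We use two known results. First, there is a vector $v\in\R^{\Delta_3^d}$ such that, for every hive $h$, the polynomial $\sum_\alpha e^{h(\alpha)+v_\alpha}\mathbf x^\alpha$ has the form $\det(x_1Q_1+x_2Q_2+x_3Q_3)$ with positive definite Hermitian matrices $Q_i$ \cite[Section~1]{Speyer}. Second, a real ternary form $F$ that is hyperbolic with respect to $e_1$ can be written as $F(e_1)\det(x_1I+x_2Q_2'+x_3Q_3')$ with real symmetric matrices $Q_2',Q_3'$ \cite{HV,LPR}.

\begin{proof}[Proof of Theorem~\ref{thm:realization} for $n=3$]
For $s>0$, apply the first result to $h=-2s\nu$. The resulting form $F$ is hyperbolic with respect to $e_1$, so the second result applies to it. The eigenvalues of $Q_2'$ are the roots of $F(x,-1,0)$, which are positive because $F$ has positive coefficients. The same holds for $Q_3'$. Hence $F$ has the form \eqref{eq:cauchy-binet} for some $X\in\GL_d(\R)^3$, and $s\nu-v/2\in\Omega$. The distance from $s\nu$ to $\cR(3,d)$ is thus bounded independently of $s$, which gives $\nu\in\cR(3,d)$.
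\end{proof}

\subsection{Quadratics}

Let $\cO\subset\F$ be the ring of series of nonnegative valuation. It is a discrete valuation ring with residue field $\R$. We use the following observation twice. If finitely many elements of a free $\cO$-module $\Lambda$ of finite rank lie outside $t\Lambda$, then some $\cO$-linear form on $\Lambda$ takes unit values on all of them. This holds because $\R$ is infinite.

\begin{lemma}\label{lem:rank-two}
Let $u_j$, for $j$ in a finite set $J$ with $|J|\geq2$, be pairwise independent vectors in a two-dimensional $\F$-space with area form $[\cdot,\cdot]$. Suppose that $x_j$ are integers such that, for distinct $j,k,l$, the minimum of
\[
 \val[u_j,u_k]+x_l,\qquad\val[u_j,u_l]+x_k,\qquad\val[u_k,u_l]+x_j
\]
is attained at least twice. If $\Lambda$ is the $\cO$-module generated by the vectors $t^{-x_j}u_j$, then none of these vectors lies in $t\Lambda$.
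\end{lemma}

\begin{proof}
After rescaling the $u_j$, we may assume that all $x_j$ are zero. Choose a pair $\{k,l\}$ that minimizes $\val[u_k,u_l]$. By Cramer's rule, every minimizing pair is a basis of $\Lambda$. For any other index $j$, the hypothesis shows that $\{j,k\}$ or $\{j,l\}$ is also a minimizing pair. Thus every $u_j$ belongs to a basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realization} for $d=2$]
Take $2n$ symbols, two of each type $i\in[n]$. For distinct symbols $a,b$ of types $i,j$, put $\mu(a,b)=\nu(e_i+e_j)$. We choose vectors $u_a\in\F^2$ one at a time so that $\val[u_a,u_b]=\mu(a,b)$. The first two are easy to choose. For a new symbol $b$, condition \eqref{eq:three-term} allows us to apply Lemma~\ref{lem:rank-two} with $x_a=\mu(a,b)$. We obtain a linear form whose value on each earlier vector $u_a$ has valuation $\mu(a,b)$, and we write this form as $[\cdot,u_b]$. If the columns of $X_i$ are the two vectors of type $i$, then $\nu_X=\nu$.
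\end{proof}

\subsection{Six-variable cubics}

We first realize the values of $\nu$ on distinct indices. Over algebraically closed fields, the equality of the Dressian $\operatorname{Dr}(3,6)$ and the tropical Grassmannian is known from computations \cite{SS,HJJS}; see \cite{AE} for computations with prescribed signs. We give a direct proof over $\F$, writing $[p,q,r]$ for the determinant of three vectors.

\begin{lemma}\label{lem:six-points}
Suppose that $3\leq n\leq6$ and that $\nu\in\cM(n,3)$ is integer-valued. There are $p_1,\ldots,p_n\in\F^3$ such that $\val[p_i,p_j,p_k]=\nu(ijk)$ for all distinct $i,j,k$.
\end{lemma}

\begin{proof}
The case $n=3$ is clear. Suppose that $n\geq4$ and that $p_1,\ldots,p_{n-1}$ have been chosen. For distinct $i,j<n$, put
\[
 \lambda_{ij}=t^{-\nu(ijn)}\,p_i\wedge p_j .
\]
These vectors generate a free $\cO$-module $\Lambda$ of rank three in $\bigwedge^2\F^3$. Let $\bar\lambda_{ij}$ be their images in $\Lambda/t\Lambda\cong\R^3$. It suffices to show that every $\bar\lambda_{ij}$ is nonzero. Indeed, some linear form then takes unit values on all $\lambda_{ij}$, and it is given by $p\wedge q\mapsto[p,q,p_n]$ for a vector $p_n$.

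For fixed $i$, the vectors $\lambda_{ij}$ generate a module $\Lambda_i$ of rank two in $p_i\wedge\F^3$. Let $E_i$ be the span of their images, so that $\dim E_i\leq2$. We call $i$ \emph{full} if $\dim E_i=2$, in which case $\Lambda_i/t\Lambda_i\to E_i$ is an isomorphism. By \eqref{eq:three-term} with $\beta=e_i$, Lemma~\ref{lem:rank-two} applies to $u_j=p_i\wedge p_j$ and $x_j=\nu(ijn)$. Therefore $\bar\lambda_{ij}\neq0$ whenever $i$ is full.

Choose three pairs of indices whose images form a basis of $\Lambda/t\Lambda$. There are at most five indices, so two of these pairs share an index $i$, which is full. The third pair $\{l,r\}$ satisfies $\bar\lambda_{lr}\notin E_i$, so it does not contain $i$. Since $\bar\lambda_{il}$ and $\bar\lambda_{ir}$ are nonzero vectors of $E_i$, the indices $l$ and $r$ are also full, and
\[
 E_i\cap E_l=\R\bar\lambda_{il},\qquad E_i\cap E_r=\R\bar\lambda_{ir}.
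\]

Every pair contains a full index, unless $n=6$ and the two remaining indices $j,k$ both fail to be full. In that case, $\bar\lambda_{ij}$, $\bar\lambda_{lj}$, and $\bar\lambda_{rj}$ are nonzero and proportional. Hence $\bar\lambda_{ij}$ lies in $E_i\cap E_l\cap E_r$ and is proportional to both $\bar\lambda_{il}$ and $\bar\lambda_{ir}$. The same holds for $\bar\lambda_{ik}$. This gives $\dim E_i=1$, a contradiction.
\end{proof}

The values on repeated indices impose no further condition, for any number of variables.

\begin{lemma}\label{lem:thickening}
Suppose that $n\geq3$, that $\nu\in\cM(n,3)$ is integer-valued, and that $p_1,\ldots,p_n\in\F^3$ satisfy $\val[p_i,p_j,p_k]=\nu(ijk)$ for all distinct $i,j,k$. Then $\nu$ is realizable.
\end{lemma}

\begin{proof}
Fix $i$. For $j,k\neq i$, put
\[
 \rho(j,k)=\nu(ijk)-\nu(iij)-\nu(iik),
\]
and let $\rho_0$ be the minimum of these numbers. By \eqref{eq:triangular}, one has $\rho(j,j)\geq\rho(j,k)$ and $\nu(iii)+\rho_0\geq0$. In particular, $\rho_0=\rho(u,v)$ for some distinct $u,v\neq i$. We set $a(i,i)=0$ and $a(i,h)=-\rho_0-\nu(iih)$ for $h\in\{u,v\}$.

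We claim that
\begin{equation}\label{eq:replacement}
 a(i,h)+\nu(hjk)\geq\nu(ijk)\qquad\text{for $h\in\{i,u,v\}$ and $(j,k)\neq(i,i)$}.
\end{equation}
We may assume that $h\neq i$ and $j\neq i$. Then \eqref{eq:triangular} with $\beta=e_j$ gives
\[
 \nu(hjk)-\nu(ijk)\geq\nu(ijh)-\nu(iij)=\rho(j,h)+\nu(iih)\geq-a(i,h),
\]
as claimed.

For a nonzero real number $\theta_i$, let $X_i$ have the columns
\[
 p_i,\qquad t^{a(i,u)}p_u+\theta_it^{a(i,v)}p_v,\qquad t^{\nu(iii)+\rho_0+a(i,v)}p_v .
\]
Since $a(i,u)+a(i,v)+\nu(iuv)=-\rho_0$, we have $\val\det X_i=\nu(iii)$. We make this construction for every $i$.

Suppose that $i,j,k$ are not all equal, and order them so that $j\neq k$. Every column of $X_i$ is an $\cO$-linear combination of the three vectors $t^{a(i,h)}p_h$. Hence every $(e_i+e_j+e_k)$-minor is an $\cO$-linear combination of terms
\[
 t^{a(i,i')+a(j,j')+a(k,k')}[p_{i'},p_{j'},p_{k'}]
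\]
with distinct $i',j',k'$. Three applications of \eqref{eq:replacement} give
\begin{align*}
 \nu(ijk)&\leq a(i,i')+\nu(i'jk)\leq a(i,i')+a(j,j')+\nu(i'j'k)\\
 &\leq a(i,i')+a(j,j')+a(k,k')+\nu(i'j'k').
\end{align*}
The first two are allowed because $j\neq k$, and the third because $i'\neq j'$. Thus $\nu_X\geq\nu$.

For distinct $i,j,k$, the first columns give $\nu_X(ijk)=\nu(ijk)$. For $j\neq i$, the first two columns of $X_i$ and the first column of $X_j$ give the minor
\[
 t^{a(i,u)}[p_i,p_u,p_j]+\theta_it^{a(i,v)}[p_i,p_v,p_j].
\]
If $j\in\{u,v\}$, then one term vanishes and the other has valuation $\nu(iij)$. Otherwise, the two terms have valuations $\nu(iij)+\rho(u,j)-\rho_0$ and $\nu(iij)+\rho(v,j)-\rho_0$. By \eqref{eq:three-term} with $\beta=e_i$ and indices $i,j,u,v$, the minimum of $\rho(u,v)$, $\rho(u,j)$, and $\rho(v,j)$ is attained at least twice. The smaller of the two valuations is therefore $\nu(iij)$. For all but finitely many $\theta_i$ there is no cancellation, and then $\nu_X=\nu$.
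\end{proof}

Lemmas~\ref{lem:six-points} and~\ref{lem:thickening} give the case $(n,d)=(6,3)$ and complete the proof of Theorem~\ref{thm:realization}.

\section{Counterexamples with four and seven bodies}\label{sec:counterexamples}

\subsection{Four bodies in dimension at least four}\label{sec:ingleton}

We introduce a fifth body, the intersection of $A$ with a translate of $B$, and then eliminate it using Theorem~\ref{thm:rkt}.

\begin{proof}[Proof of Theorem~\ref{thm:ingleton}]
By continuity, we may assume that all four bodies have nonempty interior. The numbers $v_j=V(A[j],B[d-j])$ form a log-concave sequence by the Alexandrov--Fenchel inequality. Both sides of the desired inequality have degree $d+2$ in $A$, so we may dilate $A$ to obtain $v_1=v_2$. Then $v_j\leq v_2$ for every $j$. Placing the centroid of $A$ at the origin gives $-A\subseteq dA$, and hence
\[
 \Vol(A-B)=\sum_{j=0}^d\binom djV((-A)[j],B[d-j])\leq(d+1)^dv_2 .
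\]
The function $x\mapsto\Vol(A\cap(x+B))$ is supported on $A-B$ and has integral $\Vol(A)\Vol(B)$. Thus, for some $x$, the body $Z=A\cap(x+B)$ satisfies
\begin{equation}\label{eq:intersection}
 V(A[d])\,V(B[d])\leq(d+1)^d\,V(Z[d])\,V(A[2],B[d-2]).
\end{equation}

Theorem~\ref{thm:rkt} with $m=d$ gives
\[
 V(Z[d])\,V(C[d-2],D[2])\leq\binom d2V(Z[2],C[d-2])\,V(Z[d-2],D[2]).
\]
We apply it twice more with $j=1$, first with $m=2$ and $\mathbf Q=C[d-2]$, and then with $m=d-2$ and $\mathbf Q=D[2]$. Since $Z\subseteq A$ and $Z\subseteq x+B$, monotonicity yields
\begin{align*}
 V(Z[2],C[d-2])\,V(A,B,C[d-2])&\leq2\,V(A[2],C[d-2])\,V(B[2],C[d-2]),\\
 V(Z[d-2],D[2])\,V(A,B[d-3],D[2])&\leq(d-2)\,V(A[d-2],D[2])\,V(B[d-2],D[2]).
\end{align*}
Multiplying these three inequalities with \eqref{eq:intersection} and canceling the positive terms that contain $Z$ proves the bound.

For the last assertion, number the bodies $A,B,C,D$ by $1,2,3,4$, and let $w$ be the exponent vector of the left side divided by the right side. Define $r(\varnothing)=0$, $r(\{4\})=2$, and $r(\{i\})=d-2$ for $i\leq3$. Let $r$ be $d-1$ on every pair other than $\{3,4\}$, and $d$ on all remaining sets. For $d=4$, this is the V\'amos polymatroid.

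The function $r$ is nondecreasing. It is submodular because, for distinct $i,j\notin I$, the sum $r(I\cup i)+r(I\cup j)$ is at least $d$, $2d-2$, and $2d$ when $|I|=0,1,2$, respectively, while $r(I)+r(I\cup i\cup j)$ is at most the same number. By Lemma~\ref{lem:corank}, the function $\nu^r$ is $M$-convex. Its values at the five indices on the left side are $2,2,0,0,0$, in the displayed order. Its value at each index on the right side is $1$. Thus $\langle w,\nu^r\rangle=-1$, and Proposition~\ref{prop:lorentzian} gives $w\notin\BR(4,d)$.
\end{proof}

\subsection{Matroids and bodies in dimension three}\label{sec:matroids}

We regard a simple matroid of rank three as a configuration of points and lines. A \emph{quadrangle} is a set of four points with no three collinear.

\begin{definition}
A simple matroid $M$ of rank three on $[n]$ is \emph{admissible} if every basis is contained in a quadrangle and the following graph on $[n]$ is connected. Two points are adjacent in the graph if they lie in a collinear triple.
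\end{definition}

The Fano plane is admissible, since its lines have three points and the three sides of a triangle therefore cover only six of its seven points. For pairwise distinct $i,j,k$, we consider the triangular ratios
\[
 G_{ijk}=\frac{c_{iii}c_{ijk}}{c_{iij}c_{iik}},\qquad
 H_{ijk}=\frac{c_{ijj}c_{iik}}{c_{iij}c_{ijk}} .
\]
Taking products over ordered triples of distinct points, we define
\[
 R_{M,N}=\frac{c_{112}^2}{c_{111}c_{122}}
 \Biggl(\prod_{\{i,j,k\}\text{ a basis}}G_{ijk}\prod_{\{i,j,k\}\text{ collinear}}H_{ijk}\Biggr)^{N}.
\]
For a function $\nu$ on $\Delta_n^3$, let $g_{ijk}$ and $h_{ijk}$ be its pairings with the exponent vectors of $G_{ijk}$ and $H_{ijk}$. Their sum is
\[
 \sigma_{ij}=g_{ijk}+h_{ijk}=\nu(iii)+\nu(ijj)-2\nu(iij).
\]
Let $\varphi$ be the sum of the $g_{ijk}$ over the bases and the $h_{ijk}$ over the collinear triples. The exponent vector of $R_{M,N}$ then pairs with $\nu$ to give $N\varphi-\sigma_{12}$.

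The function $\nu^M(ijk)=3-\operatorname{rank}\{i,j,k\}$ is $M$-convex by Lemma~\ref{lem:corank}. It has $\varphi=0$ and $\sigma_{12}=1$. The next lemma shows that it is essentially the only such function.

\begin{lemma}\label{lem:stability}
There is an absolute constant $c_0$ such that, for every admissible matroid $M$ on $[n]$ and every $\nu\in\cM(n,3)$, some linear function $\ell$ satisfies
\[
 \max_\alpha\bigl|\nu(\alpha)-\sigma_{12}\,\nu^M(\alpha)-\ell(\alpha)\bigr|\leq c_0n\varphi .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:triangular}, each summand of $\varphi$ lies between $0$ and $\varphi$. We write $x\approx y$ if $|x-y|$ is at most an absolute constant times $\varphi$. Subtracting a linear function, we may assume that $\nu(iii)=0$ for every $i$. Then $\nu(ijk)\approx\nu(iij)+\nu(iik)$ for every basis $\{i,j,k\}$. For a quadrangle $\{p,i,j,k\}$, this gives
\[
 2\nu(ppi)\approx\nu(pij)+\nu(pik)-\nu(pjk),\qquad
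 2\nu(pii)\approx\nu(pij)+\nu(pik)-\nu(ijk),
\]
and therefore
\[
 2\sigma_{pi}\approx2\nu(pjk)-\nu(pij)-\nu(pik)-\nu(ijk).
\]
The right side is symmetric in $p,j,k$. Hence $\sigma_{pi}\approx\sigma_{qi}$ whenever $\{p,q,i\}$ is a basis. The same holds when $p,q,i$ are collinear, by comparison with a point off their line.

For a collinear triple $\{i,j,k\}$, one has $\sigma_{ij}\approx g_{ijk}=g_{ikj}\approx\sigma_{ik}$. Since the graph of $M$ is connected, every $\sigma_{ij}$ equals $s+O(n\varphi)$, where $s=\sigma_{12}$. The identity $3\nu(iij)=-2\sigma_{ij}-\sigma_{ji}$ now gives $\nu(iij)=-s+O(n\varphi)$. Finally, $\nu(ijk)=g_{ijk}+\nu(iij)+\nu(iik)$ is $-2s+O(n\varphi)$ for a basis and $-s+O(n\varphi)$ for a collinear triple. Thus $\nu=s(\nu^M-2)+O(n\varphi)$, and constants are linear functions on $\Delta_n^3$.
\end{proof}

We also need a quantitative form of nonrealizability. Let $\mathcal S_M$ be the set of $(x,y)\in\R^2$ for which there are $p_1,\ldots,p_n\in\R^3$ such that
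\begin{enumerate}[(1)]
\item $\sum_i\|p_i\|^2\leq x$ and $x[p_i,p_j,p_k]^2\geq1$ for every basis $\{i,j,k\}$;
\item $y[p_i,p_j,p_k]^2\leq1$ for every collinear triple $\{i,j,k\}$.
\end{enumerate}

\begin{lemma}\label{lem:gap}
There is an absolute constant $c_1$ with the following property. If $M$ is not realizable over $\R$, then all $(x,y)\in\mathcal S_M$ with $x$ sufficiently large satisfy $y\leq x^m$, where $m=2^{c_1n}$.
\end{lemma}

\begin{proof}
For fixed $x$, condition (1) defines a compact set, which is nonempty when $x$ is large. At each of its points, some collinear triple of $M$ has nonzero determinant. Hence $y(x)=\sup\{y:(x,y)\in\mathcal S_M\}$ is finite, and $(x,y(x))$ is a boundary point of $\mathcal S_M$.

The set $\mathcal S_M$ is defined by $3n$ existential quantifiers and polynomials of degree at most seven. By \cite[Theorem~14.16]{BPR}, it has a quantifier-free description by polynomials of degree at most $m'=2^{O(n)}$. One of the nonzero polynomials in this description vanishes at each boundary point. The Cauchy bound for roots gives $y(x)=O(x^{m'})$, so $y(x)\leq x^{m'+1}$ for large $x$.
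\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroids}]
The exponent vector of $R_{M,N}$ has pairing $-1$ with $\nu^M$, so the ratio is unbounded on $\cL(n,3)$. Suppose that $M$ is realized by $v_1,\ldots,v_n\in\R^3$. Let $K_i$ be the sum of the segment $[0,v_i]$ and a ball of radius $t$. By multilinearity, $V(K_i,K_j,K_k)$ is a polynomial in $t$ whose lowest term has degree $\nu^M(ijk)$. Hence $R_{M,N}$ has order $t^{-1}$ on these bodies and is unbounded.

Now suppose that $M$ is not realizable over $\R$. By Theorem~\ref{thm:structure}, we must show that $\sigma_{12}\leq N\varphi$ for every realizable function $\nu=\nu_X$. Such a function is $M$-convex by \eqref{eq:R-in-M}. Put $s=\sigma_{12}\geq0$ and $\eta=c_0n\varphi$, and let $\ell$ be given by Lemma~\ref{lem:stability}.

For generic vectors $\theta_i\in\R^3$ and distinct $i,j,k$, the determinant $[X_i\theta_i,X_j\theta_j,X_k\theta_k]$ has valuation $\nu(ijk)$. For small $t>0$, consider the real vectors $p_i=t^{-\ell(e_i)}X_i(t)\theta_i$. Apply to all of them the linear map that sends the three vectors of one fixed basis of $M$ to the standard basis of $\R^3$. Each determinant $[p_i,p_j,p_k]$ is then asymptotic to a nonzero constant times a power of $t$. The exponent lies in $[-2\eta,2\eta]$ for a basis, and it is at least $s-2\eta$ for a collinear triple. The coordinates of the $p_i$ are determinants up to sign, so they are $O(t^{-2\eta})$. For every $\delta>0$ and all sufficiently small $t$, it follows that
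\[
 \bigl(t^{-4\eta-\delta},\ t^{-2s+4\eta+\delta}\bigr)\in\mathcal S_M .
\]
Lemma~\ref{lem:gap} gives $2s-4\eta-\delta\leq m(4\eta+\delta)$. Letting $\delta\to0$, we obtain $s\leq2(m+1)c_0n\varphi$. This is at most $2^{cn}\varphi$ for a suitable absolute constant $c$.

Finally, deciding whether a matroid of rank three is realizable over $\R$ is complete for the existential theory of the reals \cite{KMM}. Given such a matroid, simplify it and add seven points freely. Then add a point freely on each line that joins the first new point to one of the other points. These steps do not change realizability over $\R$. The result is admissible, because its graph is connected through the first new point and three lines contain at most six of the seven new points. For $N=\lceil2^{cn}\rceil$, the exponents of $R_{M,N}$ can be written in binary in polynomial time.
\end{proof}

For Lorentzian cubics, the same decision problem is in NP, since one of the cones of $\cM(n,3)$ serves as a certificate of unboundedness.

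Theorem~\ref{thm:matroids} also separates convex bodies from complex geometry. The MacLane matroid, obtained by deleting a point from the affine plane of order three, is admissible and is realizable over $\mathbb C$ but not over $\R$. If $v_1,\ldots,v_8\in\mathbb C^3$ realize it, then the mixed discriminants of the Hermitian matrices $v_iv_i^*+tI$ have order $t^{\nu^M(ijk)}$. For large $N$, the ratio $R_{M,N}$ is therefore bounded for convex bodies in $\R^3$ and unbounded for intersection numbers of K\"ahler classes on a complex torus of dimension three.

\section{Extension to more bodies and proof of the classification}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Suppose that (c) holds. Proposition~\ref{prop:lorentzian} and Theorems~\ref{thm:realization} and~\ref{thm:structure} give a constant $\kappa$ for which (b) holds on $\cL(n,d)$. An arbitrary Lorentzian polynomial is a limit of members of $\cL(n,d)$ \cite[Theorem~2.25]{BH}. Choose tuples of convex bodies for these approximations, and translate each body to contain the origin. The volumes of the sums $K_1+\cdots+K_n$ are bounded. By John's theorem, after a volume-preserving linear map for each tuple, all these sums lie in a fixed ball. Blaschke's selection theorem gives a convergent subsequence, and its limit satisfies (b) with the same constant.

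If (b) holds, then every ratio that is bounded on mixed volumes is bounded on $\cL(n,d)$. This gives (a).

Suppose that (c) fails. Then either $d\geq4$ and $n\geq4$, or $d=3$ and $n\geq7$. Put $m=4$ in the first case and $m=7$ in the second. The proofs of Theorem~\ref{thm:ingleton} and of Theorem~\ref{thm:matroids}, applied to the Fano plane, give $w\in\BRv(m,d)$ and $\nu\in\cM(m,d)$ with $\langle w,\nu\rangle<0$. Extend $w$ by zero to a vector $W$ on $\Delta_n^d$. The corresponding ratio involves only the first $m$ bodies, so $W\in\BRv(n,d)$. The function $\widetilde\nu$ from \eqref{eq:aggregation} satisfies $\langle W,\widetilde\nu\rangle<0$, so $W\notin\BR(n,d)$. Hence (a) fails.
\end{proof}

All the results above concern $d$ bodies at a time in $\R^d$. The step \eqref{eq:intersection} uses the intersection of two convex bodies, and we do not know whether the ratio in Theorem~\ref{thm:ingleton} is bounded for intersection numbers of nef divisors on projective varieties.

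\end{document}
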